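\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\Sph}{\mathbb S}\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathrm U}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tfib}{tfib}

\begin{document}
\title{The stable universality of biquotients\\ and the limits of Cartan's theorem}
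\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every finite spectrum is, up to suspension, a stable wedge summand of a simply connected biquotient. After inverting $2$, the biquotient can be taken to be a homogeneous space $G/T$ with $T$ a torus. A version of the construction for complex cobordism shows that a complex-oriented cohomology theory of finite type computes homogeneous spaces by Cartan's torsion product if and only if it is a sum of ordinary theories. In $K$-theory the formula already fails for quotients of $\SU(n)$ by tori, and Hodgkin's spectral sequence for a homogeneous space need not collapse.
\end{abstract}

The cohomology of a compact homogeneous space is governed by a formula of Cartan~\cite{Car},
\[
H^*(G/H)\cong\Tor_{H^*(BG)}\big(k,H^*(BH)\big),
\]
and much of the subject's history has consisted in enlarging the class of coefficients $k$ for which it is known. Cartan worked over $\R$. Gugenheim--May~\cite{GuM} and Munkholm~\cite{Mu} obtained an additive isomorphism over any principal ideal domain in which the torsion primes of the groups are units. When $2$ is also a unit, there is a ring isomorphism by Franz~\cite{Fr}, and Carlson~\cite{CaF} extended this to \emph{biquotients}, the orbit spaces $K\backslash G/H$ of free two-sided actions. (See~\cite{Ca} regarding earlier unpublished work of Huebschmann.)

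The formula makes sense in any complex-oriented cohomology theory. In $K$-theory it is the subject of Hodgkin's spectral sequence~\cite{Hod,McL}
\[
\Tor_{RG}(\Z,RH)\Longrightarrow K^*(G/H),
\]
defined when $\pi_1G$ is torsion-free. So one would like to know for which theories the formula is true. Behind this lies a broader question, which stable splittings such as Miller's~\cite{Mi} also raise: is the simplicity of the cohomology of these spaces a sign that their stable homotopy types are special? Our main result says it is not.

\begin{theorem}\label{main}
Let $X$ be a finite spectrum. Each of the following holds for a suitable integer $d$.
\begin{enumerate}
\item[(i)] There is a simply connected biquotient $M$ such that $\Sigma^dX$ is a wedge summand of $\Sigma^\infty M_+$.
\item[(ii)] There are a compact, simply connected Lie group $G$ and a torus $T\leq G$ such that $\Sigma^dX$ is a wedge summand of $\Sigma^\infty(G/T)_+$ after inverting $2$.
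\item[(iii)] Given a prime $p$, there is a simply connected homogeneous space $W=G/H$, with $G$ and $H$ products of unitary groups, such that $MU_{(p)}\wedge\Sigma^dX$ is a summand of the $MU_{(p)}$-module $MU_{(p)}\wedge W_+$.
\end{enumerate}
\end{theorem}

For instance, every element of the stable homotopy groups of spheres is the attaching map of a two-cell summand of a biquotient. Biquotients carry metrics of nonnegative sectional curvature, so this curvature condition excludes no finite spectrum, up to suspension, as a summand of a closed simply connected manifold. We have not been able to decide whether (ii) holds without inverting $2$; see Remark~\ref{two}. Part (iii), however, suffices to settle the question about coefficients at all primes.

\begin{theorem}\label{cartan}
Let $E$ be a complex-oriented, homotopy-commutative ring spectrum, each of whose homotopy groups is finitely generated over a fixed subring of $\Q$. The following are equivalent.
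\begin{enumerate}
\item[(i)] For all compact, connected Lie groups $H\leq G$ with torsion-free integral cohomology, there is an isomorphism of graded groups
\[
E^*(G/H)\cong\Tor_{E^*(BG)}\big(E^*,E^*(BH)\big).
\]
\item[(ii)] Such an isomorphism exists whenever $G$ and $H$ are products of unitary groups.
\item[(iii)] The spectrum $E$ is a wedge of suspensions of Eilenberg--Mac~Lane spectra.
\end{enumerate}
\end{theorem}

Thus Cartan's formula fails for $KU$, $ku$, $MU$, and $BP$. In $K$-theory it fails even for simple $G$.

\begin{theorem}\label{ktheory}
For every prime $p$ there are an integer $n$ and a torus $T\leq\SU(n)$ such that the groups $K^*(\SU(n)/T)$ and $\Tor_{R\SU(n)}(\Z,RT)$ are not isomorphic after localization at $p$. For all large $N$, Hodgkin's spectral sequence for $\SU(n)^N/T^N$ does not collapse at $E_2$.
\end{theorem}

A collapse theorem for connected $G$ and $H$ with torsion-free fundamental groups has been attributed to Snaith~\cite{Sn}. We have not been able to consult that paper, but Theorem~\ref{ktheory} is incompatible with collapse in that generality. Our proof uses nothing about the spectral sequence beyond its $E_2$ page and its abutment.

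The starting point is the observation, going back to Hochster~\cite{Hoc} (see also Bruns--Herzog~\cite{BH}), that multigraded pieces of Koszul complexes are simplicial chain complexes. For moment-angle complexes this is realized by the stable splitting of Bahri--Bendersky--Cohen--Gitler~\cite{BBCG10}, the closest precedent for Theorem~\ref{main}; Bosio--Meersseman~\cite{BM} had earlier found arbitrary torsion in moment-angle manifolds. Those spaces are rationally elliptic only when they are homotopy equivalent to products of spheres~\cite{BBCG14}, so they supply no interesting biquotients.

We instead realize a monomial Koszul complex by a fiber product of sphere bundles. The difficulty is that its multigrading does not come from a stable splitting, because cells of different multidegrees are attached to one another as they are in $\CP^\infty$. We overcome this by assembling the bundles from tangent bundles. The Becker--Gottlieb transfer then splits off the one multidegree we need, up to a product of Euler characteristics.

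\medskip\noindent\textbf{Outline.}
In Section~\ref{s1} we express an arbitrary finite spectrum as the total fiber of a cube built from copies of one small square.

In Section~\ref{s2} we find this square inside a square of Thom spectra and deduce the basic splitting.

In Section~\ref{s3} we apply the splitting to three families of spaces, proving Theorem~\ref{main}.

In Sections~\ref{s4} and~\ref{s5} we prove Theorems~\ref{cartan} and~\ref{ktheory}.

Finally, in Section~\ref{s6} we locate the summand in the Cartan model and show that the known ring isomorphism for biquotients cannot be made to respect Steenrod operations.

\section{Thom spectra, squares, and cubes}\label{s1}

This section fixes notation and collects some formal lemmas. We work in the stable $\infty$-category of spectra, so all diagrams are homotopy coherent. We write $\Sph$ for the sphere spectrum and $D$ for Spanier--Whitehead duality, and we omit $\Sigma^\infty$. A \emph{cube} is a diagram $F$ of spectra indexed by the subsets of a finite set. Its \emph{total fiber} $\tfib F$ is the fiber of $F(\varnothing)\to\operatorname{holim}_{I\neq\varnothing}F(I)$, and can be computed by taking fibers in one direction at a time.

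\begin{definition}
Let $U$ be a manifold with a virtual vector bundle $\xi$, and let $U^\xi$ be the Thom spectrum. For a closed subset $C\subseteq U$, we write $\Th(U\mid C)$ for the cofiber of $(U\smallsetminus C)^\xi\to U^\xi$.
\end{definition}

\begin{lemma}\label{excision}
There are natural equivalences as follows.
\begin{enumerate}
\item[(i)] $\Th(U\times U'\mid C\times C')\simeq\Th(U\mid C)\wedge\Th(U'\mid C')$, where $U\times U'$ carries the external sum of the given bundles.
\item[(ii)] If $C_1,\dots,C_n\subseteq U$ are closed and $C_I=\bigcap_{i\in I}C_i$, with $C_\varnothing=U$, then
\[
\big(U\smallsetminus(C_1\cup\dots\cup C_n)\big)^\xi\simeq\tfib\big(I\mapsto\Th(U\mid C_I)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the open cover of the complement of $C\times C'$ by $(U\smallsetminus C)\times U'$ and $U\times(U'\smallsetminus C')$. For (ii), excision identifies the fiber of $\Th(U\mid C)\to\Th(U\mid C\cap C_n)$ with $\Th(U\smallsetminus C_n\mid C\smallsetminus C_n)$, naturally in $C$. Now induct on $n$.
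\end{proof}

\begin{definition}
A \emph{square} is a cube on a two-element set $\{a,b\}$. We write $\kappa$ for the square with $\kappa(\varnothing)=\kappa(a)=\kappa(b)=\Sph$, identity maps between these, and $\kappa(ab)=0$.
\end{definition}

\begin{lemma}\label{square}
Let $F$ be a square.
\begin{enumerate}
\item[(i)] If $F(ab)\simeq0$, evaluation at $\varnothing$ is an isomorphism $[\kappa,F]\cong\pi_0F(\varnothing)$. In particular $[\kappa,\kappa]=\Z$.
\item[(ii)] A map $F\to\kappa$ amounts to maps $F(a)\to\Sph$ and $F(b)\to\Sph$ together with a homotopy between their restrictions to $F(\varnothing)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constant square $\Sph$ corepresents evaluation at $\varnothing$. The square with value $\Sph$ at $ab$ and $0$ elsewhere corepresents evaluation at $ab$. As $\kappa$ is the cofiber of the evident map from the second to the first, the spectrum of maps $\kappa\to F$ is the fiber of $F(\varnothing)\to F(ab)$. This gives (i). For (ii), note that $\kappa$ is the right Kan extension of the constant diagram $\Sph$ on the subposet $\{\varnothing,a,b\}$.
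\end{proof}

\begin{notation}\label{flag}
A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face. Let $\Delta$ be a flag complex on $\{1,\dots,n\}$ which is not a cone. Let $J$ be the set of \emph{ordered} pairs of distinct, nonadjacent vertices. For $j=(a,b)\in J$ and a set $I$ of vertices, write $I\cap j$ for $I\cap\{a,b\}$. Thus $I$ is a face if and only if $|I\cap j|\leq1$ for all $j\in J$. Let $J_i\subseteq J$ be the set of pairs in which $i$ occurs. Since $\Delta$ is not a cone, $|J_i|\geq2$.

Given a square $F_j$ on the two vertices of each $j\in J$, put
\[
\Phi\big((F_j)_{j\in J}\big)=\tfib\Big(I\longmapsto\bigwedge_{j\in J}F_j(I\cap j)\Big).
\]
The functor $\Phi$ is exact in each variable. We set $X_\Delta=\Phi(\kappa,\dots,\kappa)$.
\end{notation}

\begin{lemma}\label{all}
We have $X_\Delta\simeq D\Sigma|\Delta|$. Every nonzero finite spectrum is a shift of $X_\Delta$ for some $\Delta$ as in Notation~\ref{flag}.
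\end{lemma}

\begin{proof}
Let $\delta(I)$ be a point if $I$ is a face (possibly the empty one), and let it be empty otherwise. This is a contravariant cube of spaces, and the cube defining $X_\Delta$ is $I\mapsto D(\delta(I)_+)$. The homotopy colimit of $\delta$ over nonempty $I$ is the nerve of the poset of nonempty faces, which is $|\Delta|$. Hence $X_\Delta$ is dual to the cofiber of $|\Delta|_+\to\Sph$.

If $X$ is finite, some suspension of $DX$ is the suspension spectrum of a finite simplicial complex. Its barycentric subdivision is flag, and is not a cone if $X\neq0$.
\end{proof}

\section{Sphere bundles and the transfer}\label{s2}

We now attach to $\Delta$ a manifold through which a multiple of the identity of $X_\Delta$ factors.

\begin{discussion}\label{construction}
For each $j\in J$ choose a closed, connected manifold $P_j$ of positive dimension. Put
\[
B=\prod_{j\in J}P_j,\qquad B_i=\prod_{j\in J_i}P_j\quad(1\leq i\leq n).
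\]
Let $V_i=\bigoplus_{j\in J_i}TP_j$ be the pullback to $B$ of the tangent bundle of $B_i$. Our manifold is the fiber product of unit sphere bundles
\[
M=S(V_1)\times_B\dots\times_BS(V_n).
\]

For each $j=(a,b)$, choose two continuous vector fields $s_{j,a}$ and $s_{j,b}$ on $P_j$, each with exactly one zero, the two zeros being distinct. Such fields exist because $P_j$ is connected. The fields $s_{j,i}$ with $j\in J_i$ form a vector field $s_i$ on $B_i$ with a single zero $z_i$. Let $Z_i\subseteq B$ be the preimage of $z_i$, and set
\[
Y=B\smallsetminus(Z_1\cup\dots\cup Z_n).
\]
The normalized fields $s_i/|s_i|$ define a section $s\colon Y\to M$ of $M\to B$ over $Y$.
\end{discussion}

\begin{proposition}\label{key}
There are maps $x$ and $y$ such that the composite
\[
X_\Delta\xrightarrow{\ x\ }Y^{-TB}\xrightarrow{\ s\ }M^{-TB}\xrightarrow{\ y\ }X_\Delta
\]
is multiplication by the Euler characteristic $\chi(B)$.
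\end{proposition}

\begin{proof}
We first write the middle map as a value of $\Phi$. For $j=(a,b)$, let $U_j$ be the total space of $TP_j\oplus TP_j$, with its two summands labeled $a$ and $b$. For $I\subseteq\{a,b\}$, let $C_{j,I}\subseteq U_j$ be the locus where the components labeled by $I$ vanish. Let $Z_{j,I}\subseteq P_j$ be its preimage under the section $(s_{j,a},s_{j,b})$. Using the virtual bundle $-TP_j$, define squares
\[
A_j(I)=\Th(P_j\mid Z_{j,I}),\qquad Q_j(I)=\Th(U_j\mid C_{j,I}).
\]
The section induces a map of squares $\sigma_j\colon A_j\to Q_j$.

The product $U=\prod_jU_j$ is the total space of $V_1\oplus\dots\oplus V_n$. Let $C_i\subseteq U$ be the locus where the $V_i$-component vanishes. Then $C_I=\prod_jC_{j,I\cap j}$, and the complement of $\bigcup_iC_i$ deformation retracts over $B$ onto $M$. The section $(s_1,\dots,s_n)\colon B\to U$ pulls $C_i$ back to $Z_i$. Lemma~\ref{excision} therefore identifies $s\colon Y^{-TB}\to M^{-TB}$ with
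\[
\Phi\big((\sigma_j)\big)\colon\Phi\big((A_j)\big)\longrightarrow\Phi\big((Q_j)\big).
\]
Since $\Phi$ is exact in each variable and $\chi(B)=\prod_j\chi(P_j)$, it suffices to find maps $x_j\colon\kappa\to A_j$ and $y_j\colon Q_j\to\kappa$ with $y_j\sigma_jx_j=\chi(P_j)$.

Fix $j$ and write $P=P_j$. Consider
\begin{equation}\label{transfer}
\Sph\xrightarrow{\ [P]\ }P^{-TP}\xrightarrow{\ e\ }P^{TP-TP}=P_+\xrightarrow{\ c\ }\Sph,
\end{equation}
where $[P]$ is the Pontryagin--Thom map, $e$ is induced by the zero section of $TP$, and $c$ collapses $P$ to a point. This composite has degree $\chi(P)$~\cite[\S2]{BG}.

The two vector fields have no common zero, so $A_j(ab)\simeq0$. By Lemma~\ref{square}(i), the class $[P]\in\pi_0A_j(\varnothing)$ defines a map $x_j\colon\kappa\to A_j$.

Contracting the vector space directions on which no condition is imposed identifies $Q_j(\varnothing)$ with $P^{-TP}$ and both $Q_j(a)$ and $Q_j(b)$ with $P_+$. Under these identifications, both maps out of $Q_j(\varnothing)$ are $e$. By Lemma~\ref{square}(ii), two copies of $c$ define a map $y_j\colon Q_j\to\kappa$.

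The value of $y_j\sigma_jx_j$ at $\varnothing$ is \eqref{transfer}. By Lemma~\ref{square}(i), this endomorphism of $\kappa$ is multiplication by $\chi(P)$.
\end{proof}

\section{The splittings}\label{s3}

To prove Theorem~\ref{main} we may assume, by Lemma~\ref{all}, that $X=X_\Delta$. The three parts come from different choices of the $P_j$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
For $r\in\{1,2\}$, take every $P_j$ to be $\CP^r$, and call the resulting manifold $M_r$. Then $B=G_0/K$ with $G_0=\SU(r+1)^J$ and $K=\U(r)^J$. The sum of $TB$ and the bundle $G_0\times_K\mathfrak k$ is trivial. Adding a trivial summand to the latter, we get a homogeneous real vector bundle $\nu$ of rank at least $2$ with $TB\oplus\nu\cong B\times\R^d$. We may use the same $d$ for both values of $r$. Put
\[
M'_r=M_r\times_BS(\nu\oplus\R).
\]

This space is associated to the principal bundle $G_0\to B$. Its fiber is a product of spheres $\SO(m)/\SO(m-1)$, on each of which $K$ acts through a representation. So $M'_r$ is a biquotient
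\[
K\,\big\backslash\,\Big(G_0\times\prod\SO(m)\Big)\,\big/\,\prod\SO(m-1),
\]
the action being free because $K$ acts freely on $G_0$. It is simply connected, since $B$ is and all the spheres have dimension at least $2$.

The sphere bundle $M'_r\to M_r$ has a section whose cofiber is $M_r^\nu\simeq\Sigma^dM_r^{-TB}$. This Thom spectrum is therefore a summand of the reduced suspension spectrum of $M'_r$. By Proposition~\ref{key}, multiplication by $(r+1)^{|J|}$ on $\Sigma^dX_\Delta$ factors through $M'_r$. Since $2^{|J|}$ and $3^{|J|}$ are coprime, the identity factors through $M'_1\vee M'_2$. This wedge is a stable summand of the biquotient $M'_1\times M'_2$.
\end{proof}

To obtain a homogeneous space we replace sphere bundles by frame bundles. Here we use the factorization through $Y$ in Proposition~\ref{key}.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Take every $P_j$ to be $S^2=\SU(2)/\U(1)$, and write $k_i=|J_i|$. Put
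\[
G=\SU(2)^J\times\prod_{i=1}^n\Spin(2k_i),\qquad T=\U(1)^J.
\]
The bundle $V_i$ is associated to the representation $\bigoplus_{j\in J_i}t_j^2$ of $T$, which lifts to $\Spin(2k_i)$. Embed $T$ in $G$ using these lifts and the inclusion of the maximal torus of $\SU(2)^J$. Then $G/T$ is the fiber product over $B$ of the bundles of spin frames of the $V_i$. Taking the first vector of each frame gives a map $G/T\to M$ over $B$.

We claim that $s\colon Y\to M$ lifts to $G/T$. The space $B_i\smallsetminus\{z_i\}$ is homotopy equivalent to the $(2k_i-2)$-skeleton of $(S^2)^{k_i}$. Over it, the orthogonal complement of $s_i$ in $TB_i$ is stably trivial of rank $2k_i-1$, and hence trivial. So $s_i/|s_i|$ extends to an oriented orthonormal frame. This lifts to a spin frame because the skeleton is simply connected. As $Y$ projects into $B_i\smallsetminus\{z_i\}$ for every $i$, the claim follows.

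The bundle $TB$ is stably trivial of rank $2|J|$. Proposition~\ref{key} now shows that multiplication by $2^{|J|}$ on $\Sigma^{2|J|}X_\Delta$ factors through $(G/T)_+$.
\end{proof}

In complex cobordism a sphere bundle matters only through its Euler class, which allows a different replacement.

\begin{definition}\label{W}
Fix a prime $p$ and choose distinct powers $d_j>1$ of $p$, one for each $j\in J$. Let $L_j$ be the coordinate characters of $T=\U(1)^J$, and set
\[
\Lambda_i=\bigotimes_{j\in J_i}L_j,\qquad n_i=\sum_{j\in J_i}d_j,\qquad \mu_i=n_i!\Big/\prod_{j\in J_i}d_j!.
\]
Let $T$ act on $S^{2d_j+1}$ by the scalar $L_j$ and on $S^{2n_i-1}$ by the scalar $\Lambda_i$. Define
\[
W=\Big(\prod_jS^{2d_j+1}\times\prod_iS^{2n_i-1}\Big)\Big/T.
\]
This is a simply connected homogeneous space $G/H$, where
\[
G=\prod_j\U(d_j+1)\times\prod_i\U(n_i),\qquad H\cong T\times\prod_j\U(d_j)\times\prod_i\U(n_i-1).
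\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Take $P_j=\CP^{d_j}$ and write $R=MU_{(p)}$. The space $W$ is the fiber product over $B$ of the sphere bundles $S(n_i\Lambda_i)$.

Both $n_i\Lambda_i$ and $V_i$ are pulled back from complex bundles of rank $n_i$ on $B_i$, which has real dimension $2n_i$. Their Euler classes lie in $R^{2n_i}(B_i)\cong\Z_{(p)}$, and up to sign they are $\mu_i$ and $\prod_{j\in J_i}(d_j+1)$. The second is prime to $p$. So is the first, because adding the $d_j$ in base $p$ involves no carries.

Let $V$ be a complex bundle of rank $m$. Smashing fiberwise with $R$ turns $S(V)_+$ into a local system of $R$-modules on the base. By the Thom isomorphism, this is the fiber of the map of constant local systems $R\to\Sigma^{2m}R$ given by the Euler class. Hence $S(n_i\Lambda_i)$ and $S(V_i)$ give equivalent local systems on $B$. Smashing these together over $R$ and taking the colimit over $B$, we get
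\[
R\wedge W_+\simeq R\wedge M_+\simeq R\wedge\Sigma^{\dim B}M^{-TB}.
\]
Since $\chi(B)$ is prime to $p$, Proposition~\ref{key} finishes the proof.
\end{proof}

\begin{remark}\label{two}
The proof of (ii) needs bundles of rank $\dim B_i$ that are trivial away from a point. Such a bundle is pulled back from a sphere, so its Euler number is even unless its rank is $2$, $4$, or $8$. Removing the prime $2$ from (ii) would therefore require a different construction.
\end{remark}

\section{Cartan's formula with generalized coefficients}\label{s4}

Let $E$ be as in Theorem~\ref{cartan}. If $G$ is compact and connected with torsion-free cohomology, then $H^*(BG;\Z)$ is polynomial on generators of even degree, and $E^*(BG)$ is the graded power series ring on lifts of them. So
\[
\Tor_E(G,H):=\Tor_{E^*(BG)}\big(E^*,E^*(BH)\big)
\]
is the homology of the Koszul complex of these lifts acting on $E^*(BH)$. We grade it by total degree. We use the additive form of Cartan's theorem.

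\begin{theorem}[Gugenheim--May {\cite[Thm.~A]{GuM}}]\label{GM}
If $H\leq G$ are compact, connected Lie groups with torsion-free integral cohomology, then $H^*(G/H;\Z)\cong\Tor_{H\Z}(G,H)$ as graded groups.
\end{theorem}

For the spaces of Definition~\ref{W}, the torsion product does not depend on the formal group law.

\begin{lemma}\label{torW}
For $W=G/H$ as in Definition~\ref{W}, we have $\Tor_E(G,H)\cong H^*(W;E^*)$ as graded groups.
\end{lemma}

\begin{proof}
The standard representation of a factor $\U(m)$ of $G$ restricts to $H$ as $\Lambda\oplus V$. Here $\Lambda$ is a character of $T$, and $V$ is the standard representation of a factor $\U(m-1)$. Write $u=c_1(\Lambda)$. The classes $c_k(\Lambda\oplus V)=c_k(V)+uc_{k-1}(V)$ with $k<m$ can replace the $c_k(V)$ as power series generators of $E^*(BH)$. Modulo these classes, $c_m(\Lambda\oplus V)=\pm u^m$.

Put $u_j=c_1(L_j)$. Divide by all these generators and then by the regular sequence $(u_j^{d_j+1})$. We find that $\Tor_E(G,H)$ is the Koszul homology of the elements $c_1(\Lambda_i)^{n_i}$ on
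\[
E^*[u_j:j\in J]\big/(u_j^{d_j+1}).
\]
Now $c_1(\Lambda_i)$ is $\sum_{j\in J_i}u_j$ plus higher terms in the same variables, and all monomials of degree greater than $n_i$ in these variables vanish. Hence
\[
c_1(\Lambda_i)^{n_i}=\mu_i\prod_{j\in J_i}u_j^{d_j}.
\]
The complex is thus $C\otimes E^*$, for a finite complex $C$ of free abelian groups that does not depend on $E$. By Theorem~\ref{GM}, the cohomology of $C$ is $H^*(W;\Z)$. The universal coefficient theorem gives the result.
\end{proof}

\begin{proposition}\label{lift}
Suppose $E$ satisfies condition (ii) of Theorem~\ref{cartan}, and let $e=\tau_{\geq0}E$ be its connective cover. Then $e^*(X)\to H^*(X;\pi_0E)$ is surjective for every finite spectrum $X$.
\end{proposition}

\begin{proof}
First let $X=W_+$. We claim its Atiyah--Hirzebruch spectral sequence for $E$ collapses. In each total degree, the terms have finite torsion subgroups. The differentials vanish rationally, so their images are torsion. Passing to the next page therefore never increases the order of the torsion in a given total degree, and strictly decreases it if a nonzero differential lands there. The torsion of an extension has order at most the product of the orders of the torsion of its ends. So a nonzero differential would give $E^*(W)\not\cong H^*(W;E^*)$, contrary to (ii) and Lemma~\ref{torW}.

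This spectral sequence is that of the Postnikov filtration of $E$~\cite{Mau}. Its collapse implies that $e^*(W)\to H^*(W;\pi_0E)$ is surjective.

For general $X$ it suffices to prove surjectivity after localizing at each prime $p$, which we now do without change of notation. Theorem~\ref{main}(iii) provides a map $\alpha\colon\Sigma^dX\to MU\wedge W_+$ whose $MU$-linear extension has a retraction. Changing base to $H\Z$, we see that $\alpha$ induces a surjection
\[
H^*(W;\pi_0E)\longrightarrow H^*(\Sigma^dX;\pi_0E).
\]
The orientation lifts to a map $MU\to e$. Given $f\colon W_+\to\Sigma^ke$, form
\[
\Sigma^dX\xrightarrow{\ \alpha\ }MU\wedge W_+\xrightarrow{1\wedge f}MU\wedge\Sigma^ke\longrightarrow\Sigma^ke.
\]
This defines a map $e^*(W)\to e^*(\Sigma^dX)$. It covers the surjection above, because $e\to H\pi_0E$ is multiplicative. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cartan}]
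Clearly (i) implies (ii).

Assume (ii). Give $H\Z$ a cell structure with finite skeleta $\Sph=X_0\subseteq X_1\subseteq\cdots$. Let $\mathcal U_k\subseteq E^0(X_k)$ be the set of classes that restrict to $1$ on $\Sph$ and extend over $X_{k+1}$. It is nonempty by Proposition~\ref{lift}, applied to $1\in H^0(X_{k+1};\pi_0E)$.

Two elements of $\mathcal U_k$ differ by an element of the image of $E^0(X_{k+1}/\Sph)\to E^0(X_k)$. The rational homology of $X_{k+1}/\Sph$ is concentrated in degree $k+1$, so this image is torsion, and hence finite. The $\mathcal U_k$ thus form a tower of nonempty finite sets, whose limit is nonempty. By the Milnor sequence, the unit extends to a map $\upsilon\colon H\Z\to E$. The composite
\[
E\longrightarrow H\Z\wedge E\xrightarrow{\upsilon\wedge1}E\wedge E\longrightarrow E
\]
is the identity. So $E$ is a retract of an $H\Z$-module, which gives (iii).

Assume (iii). Then the unit again extends to some $\upsilon\colon H\Z\to E$. Applying $\upsilon$ to the generator of $H^2(\CP^\infty;\Z)$ gives a complex orientation of $E$. Its formal group law is additive, since $\upsilon$ is an additive natural transformation. By Quillen's theorem~\cite{Qu}, the corresponding ring map $MU\to E$ kills $\pi_{>0}MU$. For finite complexes $Z$ with only even cells we get natural ring isomorphisms
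\[
E^*(Z)\cong MU^*(Z)\otimes_{MU^*}E^*\cong H^*(Z;\Z)\otimes E^*.
\]
Apply these to the skeleta of even cell structures on $BG$ and $BH$, and pass to the limit. The Koszul complex computing $\Tor_E(G,H)$ becomes $\prod_wC_w\otimes E^*$, where $C_w$ is the part of the integral Koszul complex of internal degree $w$. Each $C_w$ is a finite free complex. By Theorem~\ref{GM} almost all are acyclic, and
\[
\Tor_E(G,H)\cong H^*(G/H;E^*)\cong E^*(G/H).\qedhere
\]
\end{proof}

\section{$K$-theory and Hodgkin's spectral sequence}\label{s5}

To prove Theorem~\ref{ktheory}, we measure the failure of Cartan's formula by a ratio that depends only on an ideal. We then realize a bad ideal by a single representation.

\begin{notation}
Fix $p$, and write $K^*=K^0\oplus K^1$. For a finitely generated abelian group $\Gamma$, put
\[
\ell(\Gamma)=\dim_{\F_p}\Gamma/p+\dim_{\F_p}\Gamma[p].
\]
For a finite complex $Z$, the number $\ell(K^*Z)$ is the length of $K^*(Z;\Z/p)$.

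Let $T=\U(1)^J$ and $x_j=L_j-1\in RT$. The function spectrum $A=F(BT_+,KU^\wedge_p)$ is an even periodic $E_\infty$-ring, with $\pi_0A$ the local domain $\mathcal O=\Z_p[[x_j:j\in J]]$. Let $f=(f_1,\dots,f_r)$ generate a proper ideal of finite colength in $\mathcal O$. Write $A/f$ for the smash product over $A$ of the cofibers $A/f_i$. Let $t(f)$ be the length of $\pi_0(A/f)\oplus\pi_1(A/f)$, and let $a(f)$ be the total length of the Koszul homology of $f$ on $\mathcal O$.
\end{notation}

\begin{lemma}\label{ratio}
The ratio $\theta(f)=t(f)/a(f)$ depends only on the ideal generated by $f$. It is unchanged by applying the Adams operation $\psi^q$ to $f$, for $q$ a power of $p$.
\end{lemma}

\begin{proof}
Multiplication by $f_i$ is null on $A/f_i$. This is clear if $f_i=0$, and otherwise the obstruction lies in $\pi_1(A/f_i)=0$. So every element $g$ of the ideal acts by zero on $A/f$, as it does up to homotopy on the Koszul complex. In particular both lengths are finite, and appending $g$ to $f$ doubles both. Two generating sequences can now be compared with their concatenation.

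The $q$th power map of $T$ induces an $E_\infty$-endomorphism of $A$ realizing $\psi^q$ on $\mathcal O$. It makes $A$ a free module of rank $q^{|J|}$ over itself. Base change along it multiplies both lengths by this rank.
\end{proof}

\begin{discussion}\label{gysin}
Suppose $Z\to BT$ is a tower of sphere bundles of complex vector bundles, and that the successive Euler classes are, up to units, pullbacks of $f_1,\dots,f_r\in\mathcal O$. The Gysin cofiber sequences give an equivalence of $A$-modules $F(Z_+,KU^\wedge_p)\simeq A/f$. If $Z$ has the homotopy type of a finite complex, it follows that $\ell(K^*Z)=t(p,f)$.
\end{discussion}

\begin{lemma}\label{bad}
For a suitable $J$, there are monomials $f_0,\dots,f_r$ of degree at least $2$ in the $x_j$ such that $(p,f_0,\dots,f_r)$ has finite colength and $\theta(p,f_0,\dots,f_r)<1$.
\end{lemma}

\begin{proof}
Let $X$ be the cofiber of an Adams self-map of the mod-$p$ Moore spectrum~\cite{Ad}. Then $K^*(X)=0$ and $H^*(X;\F_p)\neq0$. Choose $\Delta$ with $X_\Delta$ a shift of $X$, and form $M$ with every $P_j$ equal to $\CP^p$. Since $\chi(\CP^p)=p+1$, Proposition~\ref{key} makes $X_\Delta$ a $p$-local summand of $M^{-TB}$. So the Atiyah--Hirzebruch spectral sequence for $K^*(M^{-TB};\Z/p)$ has a nonzero differential. By the Thom isomorphisms,
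\[
\ell(K^*M)<\dim H^*(M;\F_p).
\]

The map $M\to B\to BT$ is a tower as in Discussion~\ref{gysin}. Up to units, its Euler classes are the monomials $x_j^{p+1}$ and $\prod_{j\in J_i}x_j^p$. Let $f$ list these, so that $\ell(K^*M)=t(p,f)$.

The Euler classes in mod-$p$ cohomology are, up to units, the same monomials in the first Chern classes. Hence $F(M_+,H\F_p)\simeq F(BT_+,H\F_p)/f$. The Koszul filtration of this module gives a spectral sequence whose $E_2$ page has dimension $a(p,f)$. Thus $\dim H^*(M;\F_p)\leq a(p,f)$.
\end{proof}

We write $\gamma_s=\sum_m\gamma^ms^m$ for Grothendieck's total $\gamma$-operation. It takes sums to products, and $\gamma_s(\Lambda-1)=1+(\Lambda-1)s$ for a character $\Lambda$.

\begin{lemma}\label{rep}
Let $f_0,\dots,f_r$ be as in Lemma~\ref{bad} and let $q=p^r$. There is an embedding $V\colon T\to\SU(n)$ such that the elements $g_m=\gamma^m(V-n)$ satisfy
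\[
(p,g_2,\dots,g_n)=(p,\psi^qf_0,\dots,\psi^qf_r)\quad\text{in }\mathcal O.
\]
Moreover, $V$ can be chosen to contain every $L_j$.
\end{lemma}

\begin{proof}
Define virtual representations
\[
\xi_k=\psi^{p^{r-k}}f_k,\qquad \xi=\sum_{k=0}^rp^k\xi_k.
\]
Each $\xi_k$ is a product of elements $\Lambda-1$, so it divides $\psi^m\xi_k$ for all $m\geq1$. By Newton's identities it divides a nonzero integer multiple of $\gamma^m\xi_k$. The group $RT/(\xi_k)$ is torsion-free by Gauss's lemma, so $\xi_k$ divides $\gamma^m\xi_k$ itself.

Now work in $\mathcal O/p$. There $\psi^p$ is the Frobenius, so $\xi_k^{p^k}=f_k^q=\psi^qf_k$. Therefore
\[
\gamma_s(p^k\xi_k)=\gamma_s(\xi_k)^{p^k}=1+f_k^q\big(s^{p^k}+\text{higher terms in }s\big).
\]
Multiply these series over $k$. Every $\gamma^m\xi$ with $m\geq1$ lies in $\mathfrak b=(f_0^q,\dots,f_r^q)$, and
\[
\gamma^{p^k}\xi\equiv f_k^q\pmod{f_0^q,\dots,f_{k-1}^q}.
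\]
So the $\gamma^m\xi$ generate $\mathfrak b$.

It remains to replace $\xi$ by a true representation. Let $\rho=\rho_0\oplus\overline{\rho_0}$, where $\rho_0$ contains every $L_j$ and every character occurring in $\xi$. For large $h$, the element $V=\xi+p^h\rho$ is a representation containing every $L_j$, and so is faithful. Its determinant is trivial, since $\det\rho=1$ and $\xi$ lies in the square of the augmentation ideal. With $n=\dim V$ and $\mathfrak m$ the maximal ideal of $\mathcal O/p$, we have
\[
\gamma_s(V-n)=\gamma_s(\xi)\,\gamma_s(\rho-\dim\rho)^{p^h}\equiv\gamma_s(\xi)\pmod{\mathfrak m^{p^h}}.
\]
Take $h$ so large that $\mathfrak m^{p^h}\subseteq\mathfrak m\mathfrak b$. By Nakayama's lemma, the $g_m$ with $m\geq1$ generate $\mathfrak b$. They vanish for $m>n$, and $g_1$ is redundant because $1+g_1+\dots+g_n=\det V=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ktheory}]
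Embed $T$ in $\SU(n)$ by Lemma~\ref{rep}. Put $t=t(p,g_2,\dots,g_n)$ and $a=a(p,g_2,\dots,g_n)$. By Lemmas~\ref{ratio}, \ref{bad}, and~\ref{rep}, we have $t<a$.

The space $\SU(n)/T$ is homotopy equivalent to the bundle over $BT$ of orthonormal $(n-1)$-frames in $V$. This is a tower of sphere bundles. The bundles involved are stably isomorphic to $V$ and have ranks $n,n-1,\dots,2$, so their Euler classes are $g_n,g_{n-1},\dots,g_2$ up to units. By Discussion~\ref{gysin},
\[
\ell\big(K^*(\SU(n)/T)\big)=t.
\]

On the other hand, $R\SU(n)$ is the polynomial ring on the classes $\gamma^m(\mathbb C^n-n)$ with $2\leq m\leq n$. So $\Tor_{R\SU(n)}(\Z,RT)$ is the homology of the Koszul complex $C$ of $g_2,\dots,g_n$ on $RT$. Since $L_j$ is a weight of $V$, the element $x_j^n$ lies in the ideal $(g_2,\dots,g_n)$ of $RT$. Hence the homology of $C$ is a finitely generated group, and that of $C/p$ is unchanged by completion at the $x_j$. This gives
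\[
\ell\big(\Tor_{R\SU(n)}(\Z,RT)\big)=\dim H(C/p)=a.
\]
Since $\ell$ depends only on the localization at $p$, the first assertion follows.

Now consider $Z=\SU(n)^N/T^N$. The $E_2$ page of Hodgkin's spectral sequence is the homology of $C^{\otimes N}$. It satisfies $\ell(E_2)=a^N$ and has at most $Nn$ nonzero columns.

The function $\ell$ is subadditive in short exact sequences, and a check on cyclic groups shows that
\[
\ell(\Gamma\otimes\Gamma')+\ell\big(\Tor_1^{\Z}(\Gamma,\Gamma')\big)=\ell(\Gamma)\,\ell(\Gamma').
\]
The K\"unneth theorem~\cite{At} therefore gives $\ell(K^*Z)\leq t^N$. Moreover, any subquotient $\Gamma'$ of $\Gamma$ satisfies
\[
\ell(\Gamma')\leq2\dim\Gamma'/p\leq2\dim\Gamma/p\leq2\ell(\Gamma).
\]
If the spectral sequence collapsed, each column of $E_2$ would be a subquotient of $K^*Z$, and we would have
\[
a^N\leq2Nn\,t^N.
\]
As $t<a$, this is false for all large $N$.
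\end{proof}

\section{Example}\label{s6}

We close by showing what the summand looks like in ordinary cohomology, where Cartan's formula does hold.

\begin{example}
Let $p$ be odd, use coefficients in $\F_p$, and form $M$ with every $P_j$ equal to $S^2$. Then $M=T\backslash G/H$, where
\[
G=\SU(2)^J\times\prod_i\SO(2k_i),\qquad H=\prod_i\SO(2k_i-1),\qquad k_i=|J_i|.
\]
By the main theorem of~\cite{CaF}, the ring $H^*(M)$ is isomorphic to $\Tor_{H^*(BG)}\big(H^*(BT),H^*(BH)\big)$. The ring $H^*(BH)$ is the quotient of $H^*(BG)$ by a regular sequence, consisting of the classes $c_2$ of the factors $\SU(2)$ and the Euler classes of the factors $\SO(2k_i)$. Using its Koszul resolution and rescaling generators, we find that the Tor is the cohomology of
\[
C=\F_p[u_j:j\in J]/(u_j^2)\otimes\Lambda[v_1,\dots,v_n],\qquad dv_i=\prod_{j\in J_i}u_j.
\]
This complex is $\Z^J$-graded. Its part of multidegree $(1,\dots,1)$ has as a basis the elements
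\[
\prod_{i\in I}v_i\prod_{j:\,I\cap j=\varnothing}u_j\qquad(I\in\Delta),
\]
and is the augmented simplicial chain complex of $\Delta$. Its cohomology is thus that of the summand $\Sigma^{2|J|}X_\Delta$ given by Proposition~\ref{key}.

The Steenrod reduced powers act on the Tor through the bar construction. Each member of our regular sequence generates an ideal stable under them, so they also act on the Koszul resolution. The two actions on Tor agree, as one sees by forming the bar construction with that resolution in place of $H^*(BH)$. In $C$, the total power sends
\[
u_j\longmapsto u_j+u_j^p=u_j,\qquad v_i\longmapsto v_i\prod_{j\in J_i}(1+u_j^{p-1})=v_i.
\]
So every reduced power of positive degree vanishes on the Tor, whatever $\Delta$ may be.

Now let $\Delta$ be a flag triangulation of $\CP^p$. Then $P^1$ is nonzero on the cohomology of $X_\Delta$, and hence on $H^*(M)$. No isomorphism between $H^*(M)$ and the Tor can therefore commute with Steenrod operations.
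\end{example}

\end{document}
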